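\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\rV}{\mathbf V}
\newcommand{\rL}{\mathbf L}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\ROD}{\mathrm{ROD}}
\newcommand{\dn}{2^\omega}
\newcommand{\zn}{\mathbb Z^\omega}
\newcommand{\dD}{\mathbb D}
\newcommand{\dC}{\mathbb C}
\newcommand{\cX}{\mathcal X}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\lo}[1]{\lfloor #1/2\rfloor}
\newcommand{\hi}[1]{\lceil #1/2\rceil}

\begin{document}

\title{Countable OD sets contain no new reals:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kanovei and Lyubetsky proved that adding a Cohen, random, dominating, or
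Sacks real creates no new countable ordinal-definable set of reals.
We give a short proof. One application of Fubini's theorem, for category
or measure, settles the first two cases. The dominating case reduces to
the Cohen case by halving the generic real and rounding it in two ways.
\end{abstract}

\section{Introduction}

A countable set of reals with a simple definition tends to have simple
elements. For instance, countable $\varSigma^1_2$ sets consist of
constructible reals. This can break down already for $\varPi^1_2$: in a
suitable generic extension, some non-empty countable $\varPi^1_2$ set has
no ordinal-definable ($\OD$) member \cite{KL14}. Kanovei and Lyubetsky
\cite{KL} showed that the most familiar extensions have no such sets.
The first of the next two theorems is their main result, and our purpose
is to simplify its proof. The second is its companion, which we also prove
for completeness. Finite sets count as countable.

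\begin{theorem}[\cite{KL}]\label{main}
Suppose that, over the ground universe $\rV$, a real $a$ is
\begin{enumerate}
\item[\rm(I)] Cohen-generic, or
\item[\rm(II)] random, or
\item[\rm(III)] generic for the dominating (Hechler) forcing, or
\item[\rm(IV)] Sacks-generic.
\end{enumerate}
Then each set $X\subseteq\dn$ that is countable and $\OD$ in $\rV[a]$ is an
element of $\rV$.
\end{theorem}

\begin{theorem}[\cite{KL}]\label{sol}
All members of a countable $\OD$ set $\cX$ are $\OD$
\begin{enumerate}
\item[\rm(i)] in the first Solovay model, provided that $\cX$ consists of
sets of reals;
\item[\rm(ii)] in the second Solovay model, with no restriction on $\cX$.
\end{enumerate}
\end{theorem}

In \cite{KL}, cases (I)--(III) are proved by passing to a countable model
$M$ and finding generic reals $a,b$ such that $\rV[a]=\rV[b]$, while $M[a]$
and $M[b]$ have no new real in common. Most of the work goes into case
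(III). It requires absoluteness of maximal antichains, a product of
$\mathfrak c^+$ dominating forcings, and a long analysis of conditions in a
two-step iteration. A second proof of (I) and (II) in \cite{KL} relies on
folklore descriptions of intermediate models, quoted there without proof.

Later work has strengthened the other three cases. In Cohen, random, and
Sacks extensions, $\OD$ Borel sets have codes in the ground model
\cite{KL19}. For a Cohen extension, an unpublished note \cite{ChenNote},
which we know only through \cite{Chen}, treats countable $\OD$ sets of
arbitrary objects. For case (III) we know of no proof besides the original
one.

Our method is as follows. From \cite{KL} we keep the basic observation that
translating a generic real by a ground model real changes neither the
extension nor its $\OD$ sets. In cases (I) and (II), Fubini's theorem
produces a suitable translation directly, so the countable models and the
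generic pairs of \cite{KL} are not needed (Section~\ref{cr}).

The main new point is that (III) follows from (I). If $a$ is
dominating-generic, then $\rV[a]$ is a Cohen extension both of $\rV[\lo a]$
and of $\rV[\hi a]$, so $X$ lies in both models. Now changing one value of
$a$ by $1$ leaves one of $\lo a$, $\hi a$ as it was. It follows that a real
common to the two models does not respond to finite changes of $a$ within
some condition, and therefore belongs to $\rV$ (Section~\ref{dom}).

Both steps have precedents. Palumbo splits a tree-Hechler real into its half
and its parity in \cite[proof of Proposition 5]{Pal}, and the proof of
Theorem~4 there, joint with Neeman, shows that the dominating forcing
absorbs a Cohen real. Proving constancy along a walk with small steps is the
idea of Hjorth's turbulence \cite{Hj}, which Larson and Zapletal \cite{LZ}
use to show that two extensions intersect in the ground model.

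Case (IV) was already easy, and in Section~\ref{sacks} we only write out a
version of the argument sketched in \cite{KL}. Section~\ref{solm}, on
Theorem~\ref{sol}, is independent of the rest. Throughout we assume only
textbook facts about forcing, measure, and category (see
\cite{BJ,Jech,Kech}), and we state them where they are used.

\section{Cohen-generic and random cases}\label{cr}

We start with a standard reduction, valid for all four forcing notions.
Let $\dot a$ be the name of the generic real. A generic real $b$ determines
its generic filter, and $\tau[b]$ denotes the value of a name $\tau$ under
that filter. A statement is \emph{forced} if all conditions force it.
Addition in $\dn$ is termwise modulo~$2$.

Each of the four forcing notions is homogeneous, in the sense that
\begin{equation}\label{hom}
\text{a sentence with parameters in $\rV$ holds in $\rV[a]$ iff it is forced.}
\end{equation}
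In cases (I)--(III) this is because translations by ground model reals are
automorphisms, and any condition has a translate compatible with any other.
In case (IV), the cone of extensions of any condition is isomorphic to the
whole forcing.

\begin{lemma}\label{red}
Suppose that $X=\{x\in\dn:\varphi(x)\}$ is a counterexample to
Theorem~\ref{main} in $\rV[a]$, where $\varphi$ has ordinal parameters.
Let $\dot X$ be a name for the set of reals defined by $\varphi$ in the
extension. Then there is a name $\tau$ such that it is forced that $\dot X$
is countable and $\tau\in\dot X\smallsetminus\rV$.
\end{lemma}

\begin{proof}
Let $R=\dn\cap\rV$. By \eqref{hom}, the set
$X\cap R=\{x\in R:\varphi(x)\text{ is forced}\}$ is in $\rV$. Since
$X\notin\rV$, we have $X\not\subseteq R$. By \eqref{hom} again, it is forced
that $\dot X$ is countable and $\dot X\not\subseteq R$. The maximum
principle gives $\tau$.
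\end{proof}

Let \emph{small} mean meager in case (I) and null in case (II). The
conditions are the non-small Borel sets $B\subseteq\dn$, and $B$ forces
$\dot a\in B$. A generic real avoids all small Borel sets coded in $\rV$.
Every name for a real is forced to equal $f(\dot a)$ for some Borel map
$f:\dn\to\dn$ coded in $\rV$. Finally, by the theorems of Kuratowski--Ulam
and Fubini, if all vertical sections of a Borel set in $\dn\times\dn$ are
small, then so are almost all of its horizontal sections.

\begin{proof}[Proof of Theorem~\ref{main}, cases {\rm(I)} and {\rm(II)}]
Let $X$ be a counterexample. By Lemma~\ref{red}, there are Borel maps $f$
and $g_n$, $n<\omega$, coded in $\rV$ as a sequence, such that it is forced
that
\[
\dot X=\{g_n(\dot a):n<\omega\}
\qquad\text{and}\qquad
f(\dot a)\in\dot X\smallsetminus\rV .
\]
Work in $\rV$. Every fiber $f^{-1}(y)$ is small, since otherwise it would be
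a condition forcing $f(\dot a)=y\in\rV$. Hence the Borel set
\[
W=\{\ang{x,z}:\exists n\ f(x+z)=g_n(x)\}
\]
has small vertical sections $W_x=x+\bigcup_n f^{-1}(g_n(x))$. So we can fix
$z\in\dn$ for which $\{x:\ang{x,z}\in W\}$ is small.

The real $a$ avoids this small set, which means that
$f(a+z)\notin\{g_n(a):n<\omega\}=X$. But $a+z$ is also generic and
$\rV[a+z]=\rV[a]$, so $f(a+z)\in\dot X[a+z]=X$. This is a contradiction.
\end{proof}

\section{Dominating case}\label{dom}

As in \cite{KL}, the conditions of the dominating forcing $\dD$ are the
pairs $p=\ang{n,f}\in\omega\times\zn$. A condition $\ang{n',f'}$ extends $p$
if $n\le n'$, $f\res n=f'\res n$, and $f\le f'$ termwise.\footnote{The usual
version, with $f\in\omega^\omega$, is the cone of extensions of
$\ang{0,\mathbf 0}$, so it is covered as well.}
Put
\[
[p]=\{b\in\zn: b\res n=f\res n\text{ and }f\le b\}.
\]
The filter of a generic real $a\in\zn$ is $\{p\in\dD:a\in[p]\}$, and $a$
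eventually dominates every element of $\zn\cap\rV$.

For $z\in\zn\cap\rV$, the map $\ang{n,f}\mapsto\ang{n,f+z}$ is an
automorphism of $\dD$, so $a+z$ is generic and $\rV[a+z]=\rV[a]$. This
applies to $a+1$, and to each \emph{finite variant} of $a$, that is, each
sequence in $\zn$ differing from $a$ at finitely many places. All
arithmetical operations on sequences, including rounding, are termwise.
Let $\dC=2^{<\omega}$ denote Cohen forcing.

\begin{lemma}\label{split}
If $a$ is $\dD$-generic over $\rV$, then so are $\lo a$ and $\hi a$, and
$\rV[a]$ is a Cohen extension of each of $\rV[\lo a]$ and $\rV[\hi a]$.
\end{lemma}

\begin{proof}
The conditions $\ang{n,f}$ with $f(j)$ even for all $j\ge n$ are dense
in~$\dD$. The map
\[
\ang{n,f}\longmapsto\bigl\langle\ang{n,\lo f},\ (f\bmod 2)\res n\bigr\rangle
\]
sends them bijectively onto the dense set of all
$\ang{\ang{n,g},u}\in\dD\times\dC$ with $u$ of length $n$. It is an order
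isomorphism, because an integer is determined by its rounded-down half and
its parity, and because for even $k$ we have $k\le l$ iff $k/2\le\lo l$.

Thus the pair $\ang{\lo a,\ a\bmod 2}$ is $(\dD\times\dC)$-generic over
$\rV$, and it generates $\rV[a]$. The product forcing theorem gives the
assertions about $\lo a$. Those about $\hi a=\lo{(a+1)}$ follow on replacing
$a$ by $a+1$.
\end{proof}

\begin{lemma}\label{meet}
If $a$ is $\dD$-generic over $\rV$, then
$\rV[\lo a]\cap\rV[\hi a]\cap\dn\subseteq\rV$.
\end{lemma}

\begin{proof}
Let $x=\sigma[\lo a]=\tau[\hi a]\in\dn$, where $\sigma,\tau\in\rV$ are
$\dD$-names. Choose a condition $p$, with $a\in[p]$, which forces
$\sigma[\lo{\dot a}]=\tau[\hi{\dot a}]\in\dn$. For generic $b\in[p]$ we can
then put
\[
F(b)=\sigma[\lo b]=\tau[\hi b].
\]

We claim that $F(b)=x$ for every finite variant $b\in[p]$ of $a$. Walk from
$a$ to $b$ in finitely many steps, each of which moves one coordinate by $1$
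towards its value in $b$. All sequences on the way are generic, being finite
variants of $a$. They lie in $[p]$, since $[p]$ is a product of intervals
of~$\mathbb Z$. A step between values $2k$ and $2k+1$ preserves the
rounded-down half of the sequence, and a step between $2k-1$ and $2k$
preserves the rounded-up half. So every step preserves $F$, and
$F(b)=F(a)=x$.

Now let $q=\ang{m,g}$ be any extension of $p$. Define $b\in[q]\subseteq[p]$
by $b\res m=g\res m$ and $b(j)=\max\{a(j),g(j)\}$ for $j\ge m$. As $a$
eventually dominates $g$, this is a finite variant of $a$, so $F(b)=x$.
Hence no extension of $p$ forces a value of $F(\dot a)(k)$ other than
$x(k)$, for any $k$. Therefore
$x=\{\ang{k,i}:p\text{ forces }F(\dot a)(k)=i\}\in\rV$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, case {\rm(III)}]
Let $X\subseteq\dn$ be countable and $\OD$ in $\rV[a]$. By
Lemma~\ref{split}, case (I) applies with either $\rV[\lo a]$ or $\rV[\hi a]$
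as the ground model. So $X$ is a subset of both, and $X\subseteq\rV$ by
Lemma~\ref{meet}. By Lemma~\ref{red}, $X$ is not a counterexample, that is,
$X\in\rV$.
\end{proof}

\section{Sacks case}\label{sacks}

The conditions are now the perfect trees $T\subseteq2^{<\omega}$. The filter
of a generic real $b$ consists of the conditions $T$ with $b\in[T]$, where
$[T]$ is the set of branches of $T$. Recall that this forcing preserves
$\omega_1$.

\begin{proof}[Proof of Theorem~\ref{main}, case {\rm(IV)}]
Let $X$ be a counterexample and let $\tau$ be as in Lemma~\ref{red}. In
$\rV$, we build the usual splitting system of perfect trees $T_s$,
$s\in2^{<\omega}$, starting from the full tree. Given $T_s$, take perfect
subtrees $A,B\subseteq T_s$ with incomparable stems. Since $\tau$ is forced
to be new, $B$ leaves some value $\tau(k)$ undecided. Let
$T_{s0}\subseteq A$ decide $\tau(k)$, and let $T_{s1}\subseteq B$ force the
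opposite value.

The map $h(x)=\bigcup_n\operatorname{stem}(T_{x\res n})$ is a homeomorphism
of $\dn$ onto $[T]$ for a perfect tree $T$, and $h(x)\in[T_s]$ whenever
$s\subset x$. For each $z\in\dn\cap\rV$, the map $x\mapsto h(x+z)$ induces
an isomorphism in $\rV$ of the Sacks forcing onto the cone of extensions
of~$T$. Hence $b_z=h(a+z)$ is generic and $\rV[b_z]=\rV[a]$, so
$\tau[b_z]\in X$.

If $z\ne z'$, let $s$ be the longest common initial segment of $a+z$ and
$a+z'$. Then one of $b_z,b_{z'}$ lies in $[T_{s0}]$ and the other in
$[T_{s1}]$, so $\tau[b_z]\ne\tau[b_{z'}]$. Thus, in $\rV[a]$, the
uncountable set $\dn\cap\rV$ injects into $X$, a contradiction.
\end{proof}

Theorem~\ref{main} is now proved. The proof is unchanged if the definition
of $X$ contains arbitrary parameters from $\rV$.

\section{The Solovay model}\label{solm}

\begin{definition}
Let $\Omega$ be inaccessible in $\rL$. The \emph{first Solovay model} is a
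$\mathrm{Coll}(\omega,{<}\Omega)$-generic extension of $\rL$. The
\emph{second} is its inner model of sets hereditarily definable from reals
and ordinals (hereditarily $\ROD$).
\end{definition}

The second model satisfies $\mathrm{ZF}+\mathrm{DC}+{}$``every set is
$\ROD$''. For infinite $\lambda<\Omega$, let $\Gamma_\lambda$ be the set of
points of the Polish space $\lambda^\omega$ that are
$\lambda^{<\omega}$-generic over $\rL$. The following standard facts from
Solovay's analysis \cite{Sol} hold in both models.
\begin{enumerate}
\item[(a)] Each $\Gamma_\lambda$ is comeager. Every real has the form $t[g]$
for some $\lambda$, some $g\in\Gamma_\lambda$, and some name $t\in\rL$ for a
real.
\item[(b)] Every $\OD$ subset of $\Gamma_\lambda$ is relatively open in
$\Gamma_\lambda$. (By the factor lemma and homogeneity, an $\OD$ property of
$g$ is expressible in $\rL[g]$, so it is forced by an initial segment
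of~$g$.)
\item[(c)] Every $\ROD$ subset of $\lambda^\omega$ has the Baire property.
\end{enumerate}

The next lemma is quoted in \cite{KL} as implicit in work of Stern and of
Kanovei. We include a proof, and then deduce Theorem~\ref{sol} much as in
\cite{KL}, but for both parts at once.

\begin{lemma}\label{classes}
In either Solovay model, let $E$ be an $\OD$ equivalence relation on $\dn$
with countably many classes. Then each class is $\OD$.
\end{lemma}

\begin{proof}
Given a real $r$, write $r=t[g]$ with $g\in\Gamma_\lambda$, by (a). The sets
$A_C=\{g'\in\Gamma_\lambda:t[g']\in C\}$, where $C$ is an $E$-class, are
$\ROD$ and partition $\Gamma_\lambda$. The union of the meager ones is
meager and $\OD$, hence empty by (a) and (b). So if $C$ is the class of $r$,
then $A_C$ is not meager. By (c), it is comeager in the basic open set given
by some $u\in\lambda^{<\omega}$. Only one class has this property, so $C$ is
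definable from $E$ and $\lambda,t,u\in\rL$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sol}]
Let $Y\in\cX$. We first check that $Y$ is $\ROD$. In (ii) this is true of
all sets. In (i), choose reals $y_n$, $n<\omega$, such that any two distinct
members of $\cX$ differ at some $y_n$. Then $Y$ is definable from $\cX$, the
sequence $\ang{y_n}_{n<\omega}$, and the set $\{n:y_n\in Y\}$.

Letting the real parameter in a definition of $Y$ vary, we obtain an $\OD$
map $\Phi:\dn\to\cX\cup\{\cX\}$ with $Y$ in its range. (The value $\cX$ is
assigned when the definition does not yield a member of $\cX$.) By
Lemma~\ref{classes}, applied to the relation $\Phi(r)=\Phi(r')$, the
non-empty set $\{r:\Phi(r)=Y\}$ is $\OD$. Hence so is $Y$.
\end{proof}

\section{Problems}

Lemma~\ref{meet} concerns individual reals, so our reduction to the Cohen
case does not by itself answer the following questions. The second is part
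of a problem in \cite{KL}, and its Sacks analogue has a negative answer by a
theorem of Solovay \cite{EK}.

\begin{problem}
In a dominating-generic extension, does every $\OD$ Borel set have a code in
the ground model, as it does in the extensions of \cite{KL19}?
\end{problem}

\begin{problem}
In a dominating-generic extension of $\rL$, are all members of a countable
$\OD$ family of sets of reals $\OD$?
\end{problem}

\end{document}
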